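# Convergence of low temperature series and distribution of complex-temperature zeros for the square lattice Ising model with large spin $S$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds on the complex-temperature singularities of the spin-$S$ Ising model on the square lattice, in the variable $u=\exp(-\beta J/S^2)$. For every $S\ge1$ the low-temperature series for the magnetisation, susceptibility and specific heat converge for $|u|<e^{-8/S}$. On large tori all zeros of the partition function lie in the annulus $e^{-8/S}<|u|<e^{8/S}$. This proves the conjecture of Jensen, Guttmann and Enting that the singularities in the physical disc approach the unit circle as $S\to\infty$, and the stronger form proposed by Matveev and Shrock. For the zeros the rate $1/S$ is exact: at large $S$ their smallest modulus $R$ satisfies $\frac1{50}\le R^{4S}\le\frac14+o(1)$. The number of zeros per site inside the physical disc is of exact order $S^2$, and this remains true in every fixed angular sector. The count rests on a positivity property of the model at imaginary temperature.

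## 1. Introduction

Jensen, Guttmann and Enting [1] extended the spin-1 low-temperature series of [2] to $S=\frac32$, 2, $\frac52$ and 3. Their analysis revealed a rapidly growing number of non-physical singularities inside the physical disc $|u|<u_c$, and they suggested that these converge onto the unit circle as $S\to\infty$. In this paper we prove that the singularities approach the circle. For the zeros of the partition function we also determine the rate of approach and the order of magnitude of their number in the physical disc.

Domb and Guttmann [3] traced the non-physical singularities of spin-$\frac12$ models to tree-like configurations. Fox and Guttmann [4] proposed a count of $4S-2$ for the square lattice, which disagrees with [1] and with the zeros computed for $S\le2$ by Matveev and Shrock [5]. The latter authors conjectured that $4[S^2]-2$ arcs of zeros protrude into the ferromagnetic phase. They also conjectured that all phase boundaries approach the unit circle, leaving only the ferromagnetic phase inside and the antiferromagnetic phase outside. Butera, Comi and Guttmann [6] later sharpened the estimates of the physical critical parameters. These studies are numerical or heuristic. Convergence for small $|u|$ at fixed $S$ is standard, and Bricmont, Lebowitz and Pfister [7] treated fixed continuous spin distributions rigorously. We know of no earlier theorem that locates or counts the zeros as $S$ grows.

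## 2. Low temperature series expansions

Let $S\ge1$ and $L=2S+1$. The spins take the values $\sigma_x=S,S-1,\ldots,-S$. In zero field a configuration has weight $u^{E}$, where

$$E=\sum_{\langle xy\rangle}(S^2-\sigma_x\sigma_y)=4S\sum_x m_x-\sum_{\langle xy\rangle}m_xm_y,\qquad m_x=S-\sigma_x. \tag{1}$$

Take growing rectangles with all outside spins equal to $S$. The series $f$, $M$ and $\chi$ are the limits, order by order in $u$, of $\ln Z$ per site, of $\langle\sigma_0\rangle$, and of $\sum_y(\langle\sigma_0\sigma_y\rangle-\langle\sigma_0\rangle\langle\sigma_y\rangle)$. The specific heat series $C_v$ is $(u\,{\rm d}/{\rm d}u)^2f$. We omit elementary prefactors.

To study zeros we use the diagonally oriented torus obtained from $\mathbb Z^2$ by identifying points that differ by $(n,n)$ or $(n,-n)$, with $n\ge4$ even. It has $N=2n^2$ sites. It has $n$ rows and $n$ columns, each a ring of $2n$ sites, and every row meets every column. Its partition function $Z_n(u)$ is a polynomial with $Z_n(0)=2$. Reversing the spins of one sublattice gives

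$$Z_n(u)=u^{4S^2N}Z_n(1/u). \tag{2}$$

**Theorem 1.** *Let $r=e^{-8/S}$ or, if $S$ is sufficiently large, $r=50^{-1/(4S)}$. The series $f$, $M$, $\chi$ and $C_v$ converge for $|u|<r$. For $n$ larger than an absolute constant, all zeros of $Z_n$ satisfy $r<|u|<1/r$.*

*Proof.* We use a polymer expansion with bounds uniform in $S$.

*Polymers.* Write $\sigma_x=\epsilon_x(S-a_x)$ with $\epsilon_x=\pm1$ and integer $0\le a_x\le S$. A zero spin is counted with both signs, each with weight $\frac12$. Let $\Gamma$ be the set of bonds with $\epsilon_x\neq\epsilon_y$. This set is *closed*, meaning that every plaquette contains an even number of its bonds.

The *elements* of a configuration are the bonds of $\Gamma$ and the sites with $a_x\ge1$. Two elements *touch* if they lie on a common plaquette. A *polymer* $\gamma$ is a connected set of $|\gamma|$ elements, with labels $a_x$ on its sites, whose bonds form a closed set. Polymers are compatible if they do not touch.

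In a rectangle, configurations correspond bijectively to compatible families of polymers. The energy of a bond depends only on that bond and its two ends, which lie on one plaquette. The weight therefore factorises into polymer weights $z(\gamma)$.

Every bond has energy at least $\frac12(S^2-\sigma_x^2)+\frac12(S^2-\sigma_y^2)$, and a bond of $\Gamma$ has energy at least $S^2$. So for $0<\eta<1$ each polymer satisfies

$$E\ge(1-\eta)\sum_x2a_x(2S-a_x)+\eta S^2|\Gamma| .$$

For $|u|\le r$, after summing over labels, each site thus contributes a factor at most $\zeta$ and each bond a factor at most $\tau$, where

$$\zeta=\sum_{1\le a\le S}r^{2(1-\eta)a(2S-a)},\qquad \tau=r^{\eta S^2}.$$

We claim that, with $\kappa=10^{-3}$,

$$9\zeta+12\tau\le\tfrac12e^{-1-\kappa}=0.18375\ldots \tag{3}$$

For $r=e^{-8/S}$ take $\eta=\frac23$. Then $\zeta\le\sum_{a\ge1}e^{-16a/3}$ and $\tau\le e^{-16/3}$, so the left side is below $0.11$. For $r^{4S}=\frac1{50}$ take $\eta=S^{-1/2}$. Then $\tau\to0$, and $\zeta\to\frac1{49}$ by dominated convergence. Since $\frac9{49}=0.18367\ldots$, (3) holds for large $S$.

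*Convergence.* Put $p(o)=\zeta e^{1/2+\kappa}$ if $o$ is a site and $p(o)=\tau e^{1/2+\kappa}$ if $o$ is a bond. Let $t_m(o)$ be the sum of $\prod p$ over connected sets of at most $m$ elements containing $o$. Removing $o$ and splitting the rest into components gives

$$t_{m+1}(o)\le p(o)\prod_{o'\text{ touching }o}\bigl(1+t_m(o')\bigr).$$

An element touches at most 9 sites and 12 bonds, itself included. By (3) and induction, $t_m(o)\le p(o)e^{1/2}$ and $\sum_{o'\text{ touching }o}t_m(o')\le\frac12$. Hence

$$\sum_{\gamma'\text{ touching }\gamma}|z(\gamma')|\,e^{(1/2+\kappa)|\gamma'|}\le\tfrac12|\gamma| .$$

This is the Kotecký–Preiss condition [8, 9]. It implies that the polymer partition function equals $\exp\sum_C\Phi(C)$. The sum runs over clusters $C$, that is, connected multisets of polymers, and $\Phi(C)$ is a combinatorial constant times $\prod_{\gamma\in C}z(\gamma)$. It also implies

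$$\sum_{C\ni o}|\Phi(C)|\,e^{\kappa|C|}\le\tfrac12,\qquad |C|=\sum_{\gamma\in C}|\gamma| . \tag{4}$$

Both conclusions persist if the $z(\gamma)$ are multiplied by numbers of modulus at most one. By (4), $\ln Z$ per site converges uniformly for $|u|\le r$, which proves the assertion for $f$ and $C_v$.

Let $s_x(\gamma)\in[-1,1]$ be the value of $\sigma_x/S$ in the configuration consisting of $\gamma$ alone. For a compatible family, $\sigma_x/S=\prod_\gamma s_x(\gamma)$. With $s_x(C)=\prod_{\gamma\in C}s_x(\gamma)$ we obtain

$$\frac{\langle\sigma_x\rangle}{S}=\exp\sum_C\Phi(C)\,(s_x(C)-1),\qquad
\frac{\langle\sigma_x\sigma_y\rangle}{\langle\sigma_x\rangle\langle\sigma_y\rangle}=\exp\sum_C\Phi(C)\,(s_x(C)-1)(s_y(C)-1).$$

Now $s_x(C)=1$ unless $x$ is within distance $O(|C|)$ of $C$. By (4) the first exponent, and the second summed over $y$, are absolutely bounded by a constant times $\sum_m m^4e^{-\kappa m}$. Thus $M$ and $\chi$ are also uniform limits of analytic functions in $|u|<r$.

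*The torus.* Here a closed set $\Gamma$ arises from signs $\epsilon_x$ exactly when its dual cycle is homologically trivial modulo 2, and it then arises twice. Consequently $Z_n=\frac12\sum_\xi\Xi_\xi$. The sum runs over the four characters $\xi$ of the homology group $\mathbb Z_2^2$, and $\Xi_\xi$ is the polymer partition function with weights $\xi(\gamma)z(\gamma)$. (Any fixed branch of $\ln u$ may be used.)

A polymer with $\xi(\gamma)\ne1$ has at least $2n$ bonds. Summing (4) over the $2N$ bonds gives

$$|\ln\Xi_\xi-\ln\Xi_1|\le2Ne^{-2\kappa n}.$$

For large $n$ this is less than 1, so every $\Xi_\xi/\Xi_1$ has positive real part and $Z_n\neq0$ for $|u|\le r$. Equation (2) covers $|u|\ge1/r$. $\square$

Clusters with $|C|<n/2$ do not feel the periodicity, so the proof also gives $N^{-1}\ln Z_n\to f$ in this disc. The disc therefore belongs to the ferromagnetic phase, and its image under $u\mapsto1/u$ belongs to the antiferromagnetic phase.

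We shall also need some coefficients exactly. Let $P_{\rm hs}(z)=\sum_k b_kz^k$ be the Mayer series of hard squares, the lattice gas with nearest-neighbour exclusion, and let $z_*$ be its radius of convergence. A particle excludes five sites, so Groeneveld's theorem [10] gives $(-1)^{k-1}b_k\ge5^{k-1}/k$. Thus $z_*\le\frac15$, and $-z_*$ is a singular point by Pringsheim's theorem. Define

$$h(w)=P_{\rm hs}\Big(\frac w{1-w}\Big)=\sum_kh_kw^k,\qquad w_*=\frac{z_*}{1-z_*}\le\frac14 .$$

The radius of convergence of $h$ is at most $w_*$. Otherwise $P_{\rm hs}(z)=h(z/(1+z))$ would continue analytically along the negative axis through $-z_*$.

**Lemma 1.** *If $2S>k(k+1)$ and $n$ is large compared with $k$, the coefficient of $u^{4Sk}$ in $N^{-1}\ln(Z_n/2)$ is $h_k$.*

*Proof.* A bond of non-zero energy costs at least $S$. If $E\le4Sk$ and $n>4k$, some row and some column therefore have zero energy. Their spins all equal $S$ or all equal $-S$. Taking the value $S$ removes the factor 2.

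Since $S^2-\sigma\sigma'\ge S|\sigma-\sigma'|$, the row and the column through any site $x$ each cost at least $2Sm_x$. Hence $m_x\le k$. By (1), $E=4Sm-j$ with $m=\sum m_x$ and $0\le j\le2km$.

These relations are preserved when terms are multiplied in the expansion of the logarithm. As $(4S-2k)(k+1)>4Sk$, the exponent $4Sk$ can arise only from $m=k$, $j=0$. In configurations with $j=0$ no two excited sites are adjacent. To order $w^k$, with $w=u^{4S}$, their generating function is the hard-square partition function at activity $w+w^2+\cdots$. For large $n$ its first $k$ Mayer coefficients are those of the infinite lattice. $\square$

## 3. Analysis of the zeros

Let $u_j$ be the zeros of $Z_n$, counted with multiplicity, and put

$$g(u)=N^{-1}\ln|Z_n(u)/2|,\qquad \nu(r)=N^{-1}\#\{j:|u_j|<r\}.$$

We write $u=\exp(-K/S^2+{\rm i}\theta)$ and use a bar for averages over $\theta$. Jensen's formula reads

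$$I(K):=\overline{g}=S^{-2}\int_K^\infty\nu\bigl(e^{-K'/S^2}\bigr)\,{\rm d}K'\ \ge0. \tag{5}$$

We bound $g$ from below on the unit circle and from above inside it. The two bounds agree to within a constant near the circle, and the decay of the upper bound then forces zeros into the disc.

The lower bound is a form of reflection positivity [11] in the lattice diagonals. It survives at imaginary temperature because complex conjugation can be undone by reversing the spins of one sublattice.

**Lemma 2.** *If $|u|=1$ then $|Z_n(u)|\ge L^{N/2+n}$. In particular $g(u)\ge\frac12\ln L$.*

*Proof.* Use coordinates $(s,t)=(x_1+x_2,\,x_1-x_2)$. Both are defined modulo $2n$, they have equal parity, and the neighbours of $(s,t)$ are $(s\pm1,t\pm1)$. The transfer matrix from a diagonal with $s$ even to an adjacent diagonal is the $L^n\times L^n$ matrix

$$X(\sigma,\sigma')=\exp\Big[-{\rm i}\theta\sum_{t\ \rm even}\sigma_t(\sigma'_{t-1}+\sigma'_{t+1})\Big].$$

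Thus $|Z_n|=|{\rm tr}\,(XX^{T})^n|$.

Let $F$ be the permutation matrix that reverses all spins of a diagonal. The entrywise complex conjugate of $X$ equals both $FX$ and $XF$. Hence $X^T=X^\dagger F$, and $F$ commutes with $XX^\dagger$. Since $n$ is even,

$$(XX^T)^n=(XX^\dagger)^n .$$

All entries of $X$ have modulus one, so the $L^n$ non-negative eigenvalues of $XX^\dagger$ have mean $L^n$. By convexity, ${\rm tr}\,(XX^\dagger)^n\ge L^{n}L^{n^2}$. $\square$

The upper bound uses the majorant method familiar from the large sieve [12]. For $K>0$ put $\rho=e^{-K/S}$ and $\varepsilon=(\ln L)/n$. Let

$$P(\phi)=\sum_{j\in\mathbb Z}\rho^{2|j|}e^{{\rm i}j\phi}>0$$

be the Poisson kernel.

**Lemma 3.** *For $K>0$ we have*

$$g(u)\le\ln\frac{2}{1-\rho^2}+\varepsilon,\qquad g(u)\le\tfrac12\ln Q(\theta)+\varepsilon, \tag{6}$$

*where $Q(\theta)=2\sum_{|k|\le2S}c_kP(k\theta)$ with constants $0\le c_k\le1$, and $\overline Q\le10S/K+6$. Consequently*

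$$I(K)\le\tfrac12\ln(10S/K+6)+\varepsilon. \tag{7}$$

*Proof.* Put $\delta=K/S^2$ and $b(\sigma)=e^{-\delta(S^2-\sigma^2)}\le\rho^{S-|\sigma|}$. Up to a constant phase, the weight of a bond is

$$b(\sigma)^{1/2}\,b(\sigma')^{1/2}\,e^{-\delta(\sigma-\sigma')^2/2}\,e^{-{\rm i}\theta\sigma\sigma'} .$$

Each site collects a factor $b^2$, which we share between its two vertical bonds. The row-to-row transfer matrix is then $A^{\otimes2n}D$, where $D$ is diagonal with entries of modulus at most one and

$$A(\sigma,\sigma')=e^{-\delta(\sigma-\sigma')^2/2}B(\sigma,\sigma'),\qquad B(\sigma,\sigma')=b(\sigma)\,e^{-{\rm i}\theta\sigma\sigma'}\,b(\sigma').$$

The torus is closed by a cyclic shift of a row, which is unitary. In operator norm, therefore, $|Z_n|\le L^{2n}\|A\|^N$.

The Gaussian factor is an average of $e^{{\rm i}t(\sigma-\sigma')}$ over real $t$. So $A$ is an average of unitary conjugates of $B$, and

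$$g\le\ln\|B\|+\varepsilon .$$

The Hilbert–Schmidt norm of $B$ is $\sum b^2\le2/(1-\rho^2)$, which gives the first bound in (6).

For the second, take a unit vector $v$ and write

$$\|Bv\|^2=\sum_\sigma b(\sigma)^2\Big|\sum_{\sigma'}e^{-{\rm i}\theta\sigma\sigma'}b(\sigma')v(\sigma')\Big|^2 .$$

Replace $b(\sigma)^2$ by the larger quantity $\rho^{2|\sigma-S|}+\rho^{2|\sigma+S|}$, and extend the outer sum to all $\sigma\in S+\mathbb Z$. On expanding the square, two indices that differ by $k$ receive a factor of modulus at most $2P(k\theta)$. By the Cauchy–Schwarz inequality, $\|Bv\|^2\le Q(\theta)$ with

$$c_k=\max_\sigma b(\sigma)b(\sigma+k)\le\min\bigl(1,\ \rho^{|k|}+\rho^{2S-|k|}\bigr).$$

The two powers of $\rho$ correspond to spins of equal and of opposite sign.

Now $P(0)=\coth(K/S)$, while $P(k\theta)$ has mean 1 for $k\ne0$. Using $\coth t\le1+1/t$,

$$\overline Q\le2\coth(K/S)+4\coth(K/2S)\le10S/K+6 .$$

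Concavity of the logarithm gives (7). $\square$

### 3.1. The physical disc

Write $u_c=\exp(-K_c(S)/S^2)$, so that $K_c(\frac12)=\frac12\ln(1+\sqrt2)$. Madrid, Simon and Wells [13] proved that $K_c(S)\le\frac{3S}{S+1}K_c(\frac12)$ for $S\ge\frac32$. For these spins

$$u_c>u_*:=e^{-K_*/S^2},\qquad K_*=\tfrac32\ln(1+\sqrt2),\qquad e^{4K_*}<198 .$$

Zeros with $|u_j|<u_*$ thus lie inside the physical disc.

**Theorem 2.** *Let $n\ge20\ln L$ be even.*

*(a) There are exactly $2S^2N$ zeros in $|u|<1$, and*

$$\tfrac12\ln(2S+1)\le\frac1N\sum_{|u_j|<1}\ln\frac1{|u_j|}\le\tfrac12\ln(2S+1)+2.1 .$$

*(b) If $S\ge5000$, then $10^{-4}S^2\le\nu(u_*)\le\nu(u_c)\le2S^2$.*

*(c) Let $0<\omega<1$ and let $S$ exceed a constant depending only on $\omega$. Then every sector of angle $2\pi\omega$ contains at least $10^{-4}\omega S^2N$ zeros with $|u_j|<u_*$.*

*Proof.* (a) By Lemma 2 there are no zeros on the unit circle, so by (2) half of the $4S^2N$ zeros lie inside it. The sum in the statement is $I(0)$, and Lemma 2 gives the lower bound. Since $\nu\le2S^2$ in the unit disc, (5) gives

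$$I(K)\ge I(0)-2K\qquad(K\ge0). \tag{8}$$

Take $K=\frac14$ and use (7). Then $I(0)\le\frac12\ln(20L)+\frac12+\varepsilon$, and $\varepsilon\le\frac1{20}$ gives the upper bound.

(b) Put $K_1=8e^{4K_*+1}$, so that $K_1<4400\le S$. Then $10S/K_1+6\le16S/K_1\le8L/K_1$, and (7) gives

$$I(K_1)\le\tfrac12\ln L-2K_*-\tfrac12+\varepsilon. \tag{9}$$

By (8) and Lemma 2, $I(K_*)\ge\frac12\ln L-2K_*$. Since $\nu$ is monotone, (5) yields

$$\frac{\nu(u_*)}{S^2}\ge\frac{I(K_*)-I(K_1)}{K_1-K_*}\ge\frac{0.45}{K_1}>1.02\times10^{-4}.$$

(c) Choose a smooth function $\psi(\theta)\ge0$ supported in the sector, with $\overline\psi=1$ and $\max\psi\le1.01/\omega$. All error terms below refer to $S\to\infty$. They are uniform in $n$ and under rotations of $\psi$.

Put $I_\psi(K)=\overline{g\psi}$ for real $K$, and let $(K_j,\theta_j)$ be the coordinates of $u_j$. The Laplacian of $g$ is $2\pi/N$ times the counting measure of the zeros. In the sense of distributions, therefore,

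$$\frac{{\rm d}^2I_\psi}{{\rm d}K^2}=\mu-S^{-4}\,\overline{g\psi''},\qquad \mu=\frac1{NS^2}\sum_j\psi(\theta_j)\,\delta_{K_j}.$$

For $K\ge0$ we have $g\le\ln L$ and $\overline g\ge0$, so $\overline{|g|}\le2\ln L$. By (2) and the reality of the coefficients, $g+2K$ is even in $K$ at fixed $\theta$. Since $\overline{\psi''}=0$, it follows that for all $K$

$$|\overline{g\psi''}|\le\Lambda:=2\max|\psi''|\,\ln L .$$

Hence $H(K)=I_\psi(K)+\Lambda K^2/(2S^4)$ is convex, and $H''\le\mu+2\Lambda/S^4$. The function $H(K)+2K$ is even and convex, so Lemma 2 gives

$$H(K_*)\ge H(0)-2K_*\ge\tfrac12\ln L-2K_* .$$

The $l$th Fourier coefficient of $\psi$ has modulus at most $\max|\psi''|/l^2$. So for $k\neq0$ the mean of $P(k\theta)\psi(\theta)$ is at most $1+4\max|\psi''|/k^2$. At $K=K_1$ this gives

$$\overline{Q\psi}\le10S/K_1+O(1)\le16S/K_1 .$$

By (6) and concavity, $H(K_1)$ obeys the bound (9) up to $o(1)$. Writing $H'$ for the right derivative, convexity gives

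$$-H'(K_*)\ge\frac{0.45-o(1)}{K_1},\qquad -H'(S)\le\frac{H(0)-H(S)}{S}=O\Big(\frac{\ln L}S\Big).$$

Therefore

$$\mu\bigl((K_*,S]\bigr)\ge H'(S)-H'(K_*)-2\Lambda/S^3\ge\frac{0.45}{K_1}-o(1).$$

This exceeds $1.01\times10^{-4}$ for large $S$. Dividing by $\max\psi$ proves the claim. $\square$

Part (a) shows that the geometric mean of the moduli of the zeros in the unit disc is

$$\exp\Big[-\frac{\ln(2S+1)+O(1)}{4S^2}\Big].$$

For large $S$ this mean lies below $u_c$.

### 3.2. The nearest non-physical singularities

The zeros closest to the origin lie on the much coarser scale $1-|u|\asymp1/S$.

**Theorem 3.** *Let $w_*<w<1$; any $w$ between $\frac14$ and $1$ will do. There are positive constants $c$, $C$ and $S_0$, depending only on $w$, such that*

$$cS\le\nu\bigl(w^{1/(4S)}\bigr)\le CS$$

*for all $S\ge S_0$ and all sufficiently large even $n$.*

*Proof.* Put $r=w^{1/(4S)}$ and take $n\ge\ln L$. By the first bound in (6), $g\le G$ on both circles $|u|=r$ and $|u|=\sqrt r$, where

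$$G=1+\ln\frac{2}{1-w^{1/4}}$$

is independent of $S$. Jensen's formula on the larger circle gives $\nu(r)\ln(1/\sqrt r)\le G$, which is the upper bound.

The radius of convergence of $h$ is less than $w$, so we can fix $k$ with $|h_k|w^k\ge2G+1$. Put $l=4Sk$. For large $S$ and $n$, Lemma 1 gives

$$h_k=-\frac1{lN}\sum_ju_j^{-l}.$$

Expand each $\ln|1-u/u_j|$ in a Fourier series on $|u|=r$. With $u_j^*$ the complex conjugate of $u_j$, this yields

$$2\,\overline{g\,e^{-{\rm i}l\theta}}=h_kw^k+\frac1{lN}\sum_{|u_j|<r}\Big[\Big(\frac r{u_j}\Big)^l-\Big(\frac{u_j^*}r\Big)^l\Big].$$

The left side is unchanged if $g$ is replaced by $g-G\le0$. Its modulus is therefore at most $2(G-\overline g)\le2G$.

The two terms in each bracket have the same argument, so the bracket has modulus at most $(r/|u_j|)^l$. By Theorem 1 this is at most $50^k$. It follows that $50^k\nu(r)/l\ge1$, that is,

$$\nu(r)\ge4k\,50^{-k}S.\qquad\square$$

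All three theorems are uniform in the lattice size and so pass to the thermodynamic limit. Take any subsequence along which $N^{-1}\sum_j\delta_{u_j}$ converges weakly. Then $g$ converges in $L^1_{\rm loc}$ to the logarithmic potential of the limiting measure. This limiting free energy fails to be harmonic exactly on the support $\mathcal B_S$ of the measure, which is the singular locus studied in [5].

By Theorems 1 and 2(c), both $\mathcal B_S$ and its part inside the physical disc converge to the whole unit circle in the Hausdorff metric. By Theorems 1 and 3, the distance $R_S$ from the origin to $\mathcal B_S$ satisfies

$$\frac1{50}\le\liminf_{S\to\infty}R_S^{4S}\le\limsup_{S\to\infty}R_S^{4S}\le w_*\le\frac14. \tag{10}$$

The published numerical value $z_*=0.11933\ldots$ [14], which the proofs do not use, gives $w_*\approx0.1355$. Table 1 expresses the estimates of [1] in the variable $|u|^{4S}$. They vary slowly with $S$ and already fall within the range (10).

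**Table 1.** The singularities nearest the origin as estimated in [1], and the corresponding values of $|u_s|^{4S}$.

| $S$ | $u_s$ | $\lvert u_s\rvert^{4S}$ |
|---|---|---|
| 1 | $-0.3019\pm0.3788\,{\rm i}$ | 0.055 |
| 3/2 | $-0.5292\pm0.3380\,{\rm i}$ | 0.061 |
| 2 | $-0.6489\pm0.2870\,{\rm i}$ | 0.064 |
| 5/2 | $-0.7213\pm0.2460\,{\rm i}$ | 0.066 |
| 3 | $-0.7693\pm0.2143\,{\rm i}$ | 0.067 |

Theorem 1 concerns the series themselves: any singularity they have in the physical disc lies within $8/S$ of the unit circle. Theorems 2 and 3 concern the zeros and the limiting free energy. We have not shown that the analytic continuation of the series is singular on $\mathcal B_S$, so we obtain no upper bound on their radius of convergence. Theorem 2 establishes quadratic growth for the number of zeros per site. The conjectured number $4[S^2]-2$ of arcs [5], and the independence of the non-physical exponents from $S$ observed in [1], remain open.
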